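# A short proof of the Joret–Wood bound for $K_4$-minor transversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joret and Wood proved that every connected graph with $m$ edges can be made $K_4$-minor-free by deleting at most $\frac{3}{16}(m+1)$ vertices. We give a short proof. It needs no analysis of 2-cutsets or 3-cutsets, and the only substantial result it quotes is Brooks' theorem. The same argument determines all graphs attaining the bound.

## 1. Introduction

Graphs are finite and simple. A *transversal* of $G$ is a set $X\subseteq V(G)$ such that $G-X$ has no $K_4$ minor. Let $s(G)$ be the minimum size of a transversal.

Every graph with $m$ edges satisfies $s(G)\le m/5$, and disjoint copies of $K_5$ attain this. The bound was proved independently by Scott and Sorkin [7], Kneis, Mölle, Richter and Rossmanith [6], Edwards and Farr [3], and Borradaile, Eppstein and Zhu [1]. For connected graphs of maximum degree at most 6, with $n_d$ vertices of degree $d$, Edwards and Farr [4] proved
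$$s(G)\le \tfrac14n_3+\tfrac38n_4+\tfrac{19}{40}n_5+\tfrac{11}{20}n_6+\tfrac3{20}\le\tfrac{19}{100}m+\tfrac3{20}.$$
Joret and Wood [5] found the sharp bound for connected graphs.

**Theorem 1 (Joret and Wood).** *Every connected graph $G$ with $m$ edges satisfies $s(G)\le\frac3{16}(m+1)$.*

To my knowledge, theirs is the only previous proof. It takes up most of a 25-page paper and uses more than twenty lemmas. To keep the graph connected while deleting vertices, it proves a second inequality for critical graphs with a 2-cutset. It then classifies the neighbourhoods of two kinds of degree-5 vertices. It ends with two separate arguments about almost induced even cycles, one for degree 5 and one for degree 4.

**What is new.** We give a much shorter proof of Theorem 1. The main change is an induction hypothesis with three additive constants, chosen according to the degrees that occur (Proposition 4). This has three effects.

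- Graphs of maximum degree at most 4, and 5-regular graphs, are settled by deleting one vertex.
- In the remaining case, a subgraph of minimum degree at least 3 that nearly attains the bound has no cutvertex. So we can delete vertices one at a time, and larger cutsets never need to be examined.
- Two deletion rules replace the classification of neighbourhoods. After that, any cycle whose alternate vertices are independent and "mixed" gives a contradiction, whatever chords it has. Brooks' theorem supplies such a cycle, apart from one exceptional configuration.

Section 4, which is not needed for Theorem 1, shows that the tight examples given in [5] are the only ones. This also appears to be new.

**What is borrowed.** The vertex weights and Lemmas 2 and 3 are taken from [5]. So are the distinction between pure and mixed vertices, the role of 5-cycle neighbourhoods, the idea of deleting alternate vertices of a cycle, and the set deleted at a $K_5$. The idea of paying once for a regular graph appears in [4, 8]. No result of these papers is assumed here.

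We use Brooks' theorem [2] in the following form: *every connected 4-regular graph other than $K_5$ is 4-colourable.*

## 2. The induction hypothesis

Clearly $s$ is additive over components, and $s(G)\le s(G-X)+|X|$. A graph has a $K_4$ minor if and only if it contains a subdivision of $K_4$. Such a subdivision is 2-connected, so the union of two $K_4$-minor-free graphs sharing at most one vertex is $K_4$-minor-free.

**Lemma 2.** *Let $v$ have degree at most 2 in $G$. Let $G'$ be obtained by deleting $v$ and, if it has two nonadjacent neighbours, joining them. Then $s(G)\le s(G')$.*

*Proof.* Let $X$ be a transversal of $G'$. A subdivision of $K_4$ in $G-X$ would have to use $v$ as a subdividing vertex. Suppressing $v$ would then give a subdivision of $K_4$ in $G'-X$. ∎

**Lemma 3.** *If a connected graph $G$ has a cutvertex, then $s(G-e)=s(G)$ for some edge $e$.*

*Proof.* Write $G=G[V_1]\cup G[V_2]$ with $V_1\cap V_2=\{v\}$, where each $G[V_i]$ has an edge $e_i$ at $v$. Suppose each $G-e_i$ has a transversal $X_i$ with $|X_i|<s(G)$. Then $v\notin X_i$, since otherwise $X_i$ would be a transversal of $G$. Both
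$$(X_2\cap V_1)\cup(X_1\cap V_2)\qquad\text{and}\qquad(X_1\cap V_1)\cup(X_2\cap V_2)\cup\{v\}$$
are transversals of $G$. Their sizes sum to $|X_1|+|X_2|+1<2s(G)$, a contradiction. ∎

Give each vertex a weight according to its degree.

| degree $d$ | $\le2$ | $3$ | $4$ | $\ge5$ |
|---|---|---|---|---|
| weight | $0$ | $8$ | $12$ | $3d$ |
| weight lost when one incident edge is deleted | $0$ | $8$ | $4$ | $3$ |

Let $W(G)$ be the total weight, and put
$$D(G)=32\,s(G)-W(G).$$
The *loss* in passing from $G$ to $G'$ is $W(G)-W(G')$. If $s(G)\le s(G')+j$, then
$$D(G')\ \ge\ D(G)+\text{loss}-32j.\tag{1}$$

**Proposition 4.** *Let $G$ be a connected graph, with maximum degree $\Delta(G)$. Then*

- **(a)** $D(G)\le6$;
- **(b)** $D(G)\le4$ *if $\Delta(G)\le5$ and some vertex has degree 3 or 4;*
- **(c)** $D(G)\le0$ *if $\Delta(G)\le4$ and some vertex has degree 3.*

Since $W(G)\le6m$, part (a) gives $32s(G)\le6m+6$, which is Theorem 1.

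## 3. Proof of Proposition 4

Let $G$ be a counterexample with the fewest edges. Clearly $G\ne K_1$.

### Step 1. $G$ has minimum degree at least 3

Otherwise, form $G'$ as in Lemma 2. It is connected and has fewer edges. No degree has increased, so $D(G)\le D(G')$. If some vertex of degree at least 3 now has degree at most 2, then $D(G)\le D(G')-8<0$. If not, then $G'$ inherits the hypothesis of (b) or (c) whenever $G$ satisfies it. In either case $G$ is not a counterexample.

### Step 2. Cutvertices

*Let $J\subseteq G$ be connected, with minimum degree at least 3 and with a cutvertex. Then $D(J)\le6$. Moreover, $D(J)\le2$ if $\Delta(J)\le5$, and $D(J)\le0$ if $\Delta(J)\le4$. In particular, $G$ has no cutvertex.*

By Lemma 3, choose an edge $e$ with $s(J-e)=s(J)$. If $J-e$ is connected, then $D(J)\le D(J-e)-6\le0$. Otherwise, let $J_1,J_2$ be its components, and let $\ell_i$ be the weight lost by the end of $e$ in $J_i$. Then
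$$D(J)=(D(J_1)-\ell_1)+(D(J_2)-\ell_2).$$
Each term is at most $6-3$ by (a). If $\Delta(J)\le5$, then by (a) and (b) each term is at most $6-8$, $4-4$ or $4-3$, according as that end of $e$ has degree 3, 4 or 5 in $J$. All three bounds follow.

### Step 3. $\Delta(G)=5$ and $G$ is not regular

Suppose not. Choose a vertex $v$ of maximum degree, with a neighbour of smaller degree if $G$ is not regular. Since $G-v$ is connected, the proposition applies to it, and (1) gives the following bounds.

| case | loss at least | $D(G-v)\le$ | $D(G)\le$ |
|---|---|---|---|
| $\deg v\ge6$ | $18+6\cdot3=36$ | $6$ | $2$ |
| $G$ is 5-regular | $15+5\cdot3=30$ | $4$ | $6$ |
| $G$ is 4-regular | $12+4\cdot4=28$ | $0$ | $4$ |
| $\deg v=4$, neighbours of both degrees 3 and 4 | $12+8+3\cdot4=32$ | $0$ | $0$ |
| $\deg v=4$, all neighbours of degree 3 | $12+4\cdot8=44$ | $6$ | $-6$ |
| $G$ is 3-regular | $8+3\cdot8=32$ | $0$ | $0$ |

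In the last row, $G-v$ either has a vertex of degree 3 or is a triangle. In no row is $G$ a counterexample.

Hence $G$ satisfies the hypothesis of (b) but not that of (c), and so
$$D(G)\ge5.$$

### Step 4. Two deletion rules

Call a subgraph $J\subseteq G$ *heavy* if it is connected, has minimum degree at least 3, and satisfies $D(J)\ge3$. Thus $G$ is heavy, and by Step 2 **no heavy graph has a cutvertex**. In the next two statements, $J$ is heavy and degrees are taken in $J$.

**(A)** *A vertex $v$ of degree 5 has no neighbour of degree 3. If it has $t$ neighbours of degree less than 5, then*
$$D(J)+t-2\ \le\ D(J-v)\ \le\ 4.$$
*Moreover, $J-v$ is heavy whenever $D(J-v)\ge3$.*

*Proof.* The graph $J-v$ is connected. If all neighbours of $v$ had degree 3, the loss would be 55, contradicting (1) and (a). So $J-v$ has a vertex of degree 3 or 4, and $D(J-v)\le4$ by (b). By (1), the loss is at most 33. A neighbour of degree 3 would make it at least $15+8+4\cdot3=35$. So there is none, $J-v$ has minimum degree at least 3, and the loss is $30+t$. ∎

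**(B)** *Let $u$ have degree 3, with neighbours $p,q,r$. If $pq$ is an edge, then $\deg r=3$ and $\deg p=\deg q=4$.*

*Proof.* By (A), the vertices $p,q,r$ have degree at most 4. Since $J-r$ is connected and $pq$ is an edge, $J'=J-r-u$ is connected. Lemma 2 gives $s(J)\le s(J')+1$. By (1) and (a), the loss is at most 35.

Each vertex of $J'$ has lost at most two edges. It has therefore lost weight at least 3 per edge, and at least 4 per edge if its degree was 3 or 4. If $\deg r=4$, the loss is at least $8+12+2\cdot4+3\cdot3=37$. Hence $\deg r=3$, and by (A) all neighbours of $r$ have degree at most 4.

Suppose $\deg p=3$. Then $pr$ is an edge, since otherwise the loss is at least $3\cdot8+3\cdot4=36$. Applying the previous paragraph to the edge $pr$ gives $\deg q=3$. Then $qr$ is an edge for the same reason as $pr$. So $J=K_4$, which is impossible because $D(K_4)=0$. Thus $\deg p=4$, and by symmetry $\deg q=4$. ∎

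For a vertex $x$ of degree 5 in $G$, let $t(x)$ be its number of neighbours of degree 4. Since $D(G)\ge5$, rule (A) shows that $t(x)\le1$ and that $G-x$ is heavy. Call $x$ *pure* if $t(x)=0$ and *mixed* if $t(x)=1$. A mixed vertex exists, because $G$ is connected and not regular.

Let $x,y$ be nonadjacent vertices of degree 5 with $k$ common neighbours. By (A), $y$ has no neighbour of degree 3 in $G-x$, so it has $k+t(y)$ neighbours of degree 4 there. Two applications of (A) give
$$D(G)-4+k+t(x)+t(y)\ \le\ D(G-x-y)\ \le\ 4.\tag{2}$$
Call $x,y$ a *heavy pair* if $D(G-x-y)\ge3$. In that case $G-x-y$ is heavy, by (A). By (2), the pair is heavy whenever $k\ge2$.

### Step 5. Pure vertices

**(C)** *If $u$ is pure and $N(u)$ contains a heavy pair, then $N(u)$ induces a 5-cycle.*

*Proof.* For any heavy pair $x,y\in N(u)$, the vertex $u$ has degree 3 in $G-x-y$. Rules (A) and (B), applied in that graph, say the following about its other three neighbours.

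- (i) Each of them is adjacent to $x$ or $y$.
- (ii) If two of them are adjacent, then each of these two is adjacent to exactly one of $x,y$, and the third is adjacent to both.

Fix such a pair, and write $N(u)=\{x,y,p,q,r\}$. By (i), two of $p,q,r$ have a common neighbour in $\{x,y\}$, in addition to $u$. If $\{p,q,r\}$ were independent, these two would be a heavy pair violating (i). So we may assume that $pq$ is an edge.

By (ii), $r$ is adjacent to both $x$ and $y$, while each of $p,q$ is adjacent to exactly one of them. By (ii) again, neither $pr$ nor $qr$ is an edge.

Suppose $p$ and $q$ are adjacent to the same vertex of the pair, say $x$. Then $p,r$ is a heavy pair, with common neighbours $u$ and $x$. It violates (ii), since $qx$ is an edge and $x$ is adjacent to both $p$ and $r$. So we may assume that $px$ and $qy$ are edges, and then $xpqyr$ is an induced 5-cycle. ∎

**(D)** *No pure vertex has a mixed neighbour.*

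*Proof.* Suppose that $u$ is pure and $x_1\in N(u)$ is mixed. The degree-4 neighbour of $x_1$ lies outside $N(u)\cup\{u\}$, so $x_1$ is nonadjacent to some other vertex $y\in N(u)$. Since $D(G)+t(x_1)\ge6$, inequality (2) gives, for every such $y$,
$$2+k+t(y)\ \le\ D(G-x_1-y)\ \le\ 4,\tag{3}$$
where $k\ge1$ counts the common neighbours of $x_1$ and $y$. So $x_1,y$ is a heavy pair, and by (C), $N(u)$ induces a cycle $x_1x_2x_3x_4x_5$.

By (3) with $y=x_4$, the vertex $x_4$ is pure, and $u,x_5$ are its only common neighbours with $x_1$. Its neighbours $x_3,x_5$ form a heavy pair, as both are adjacent to $u$ and $x_4$. By (C), $N(x_4)$ induces a cycle $x_3\,u\,x_5\,z\,z'$. The vertex $z$ has degree 5 and is adjacent to neither $x_1$ nor $x_3$.

By (3) with $y=x_3$, the graph $J=G-x_1-x_3$ is heavy and $D(J)=4$. In $J$, the vertex $z$ still has degree 5, and its neighbours $x_4,x_5,z'$ have degree less than 5. Now (A) gives $4+3-2\le4$, a contradiction. ∎

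### Step 6. Mixed vertices

By (D), the mixed vertices induce a nonempty 4-regular graph. Let $H$ be one of its components. Each vertex of $H$ has exactly one neighbour outside $H$, and that neighbour has degree 4.

**Case 1: $H\ne K_5$.** By Brooks' theorem, $H$ has an independent set $I$ with $4|I|\ge|V(H)|$. The $4|I|$ edges of $H$ meeting $I$ are too many to form a forest. So they contain a cycle $x_1y_1x_2y_2\dots x_hy_h$ with $h\ge2$ and all $x_i\in I$.

Delete $x_1,\dots,x_h$ from $G$ in this order. Each $x_i$ has degree 5 when it is deleted. Its neighbours of smaller degree at that moment include its neighbour outside $H$, also $y_{i-1}$ if $i\ge2$, and also $y_h$ if $i=h$.

Apply (A) at each deletion. The first has $t\ge1$ and leaves a heavy graph with $D=4$. Each intermediate deletion has $t\ge2$ and again leaves a heavy graph with $D=4$. The last has $t\ge3$ and gives $4+3-2\le4$, a contradiction.

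**Case 2: $H=K_5$.** The five edges leaving $H$ do not all end at one vertex, since their outer ends have degree 4. So we can label $V(H)=\{v_1,\dots,v_5\}$ and choose $w\notin V(H)$ such that one of the following holds:

- (α) $v_1$ is the only neighbour of $w$ in $H$;
- (β) $w$ is adjacent to $v_1,v_2$, and another vertex outside $H$ is adjacent to $v_3,v_4,v_5$.

Let $G'=G-\{w,v_1,v_4,v_5\}$. In $G-\{w,v_4,v_5\}$, the vertex $v_1$ has just two neighbours, and they are adjacent. So $s(G)\le s(G')+3$ by Lemma 2.

Since $G-v_5$ is heavy, $G-v_5-w$ is connected. Deleting $v_1$ keeps it connected, because its remaining neighbours form a clique. The neighbours of $v_4$ are now the adjacent vertices $v_2,v_3$ and one vertex outside $H$. Hence $G'$ has at most two components, and in case (β) it is connected. By (a), $D(G')\le12$ in case (α) and $D(G')\le6$ in case (β).

The six vertices of $V(H)\cup\{w\}$ lose all their weight, which is $5\cdot15+12=87$. Every other vertex loses at most one edge, or has degree 4 and loses at most three. So the two edges leaving $H$ at $v_4,v_5$ account for a further loss of at least 4 each. The edges from $w$ to vertices outside $H$ account for at least 3 each; there are three of them in case (α) and two in case (β). By (1),
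$$D(G')\ \ge\ \begin{cases}5+(87+8+9)-96=13&\text{in case }(\alpha),\\[2pt] 5+(87+8+6)-96=10&\text{in case }(\beta).\end{cases}$$
Both are contradictions. This proves Proposition 4 and Theorem 1. ∎

## 4. The extremal graphs

A *tree of $K_6$'s* is a connected graph obtained from $n\ge1$ disjoint copies of $K_6$ by adding $n-1$ edges. It has $m=16n-1$ and $s=3n$, so it attains the bound of Theorem 1, as observed in [5].

**Theorem 5.** *If $G$ is connected, has $m$ edges and satisfies $s(G)=\frac3{16}(m+1)$, then $G$ is a tree of $K_6$'s.*

*Proof.* We use induction on $m$. Suppose first that $G$ has a cutvertex, and take $e$ as in Lemma 3. By Theorem 1, $G-e$ is disconnected. If its components have $m_1$ and $m_2$ edges, then $(m_1+1)+(m_2+1)=m+1$. So both components attain the bound, and we are done by induction.

Now suppose that $G$ has no cutvertex. Equality forces $D(G)=6$ and $W(G)=6m>0$, so all degrees are at least 4. The first row of the table in Step 3 excludes degrees above 5. By Proposition 4(b), $G$ is therefore 5-regular.

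If $G\ne K_6$, then some vertex $u$ has nonadjacent neighbours $x_1,y$. The proofs of (A), (B), (C) and (2) apply to $G$, because $D(G)\ge5$ and Proposition 4 holds for all its connected subgraphs. The proof of (D) used that $x_1$ is mixed only to find $y$ and to obtain $D(G)+t(x_1)\ge6$. Both facts hold here, so the same contradiction follows. Hence $G=K_6$. ∎

## References

[1] G. Borradaile, D. Eppstein and P. Zhu, Planar induced subgraphs of sparse graphs, *J. Graph Algorithms Appl.* 19 (2015), 281–297. arXiv:1408.5939.

[2] R. L. Brooks, On colouring the nodes of a network, *Proc. Cambridge Philos. Soc.* 37 (1941), 194–197.

[3] K. Edwards and G. Farr, Planarization and fragmentability of some classes of graphs, *Discrete Math.* 308 (2008), 2396–2406.

[4] K. Edwards and G. Farr, Improved upper bounds for planarization and series-parallelization of degree-bounded graphs, *Electron. J. Combin.* 19(2) (2012), P25.

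[5] G. Joret and D. R. Wood, $K_4$-minor-free induced subgraphs of sparse connected graphs, *SIAM J. Discrete Math.* 32 (2018), 123–147. arXiv:1605.04730.

[6] J. Kneis, D. Mölle, S. Richter and P. Rossmanith, Algorithms based on the treewidth of sparse graphs, *Proc. WG 2005*, LNCS 3787, 385–396.

[7] A. D. Scott and G. B. Sorkin, Faster algorithms for MAX CUT and MAX CSP, with polynomial expected time for sparse instances, *Proc. RANDOM 2003*, LNCS 2764, 382–395.

[8] A. D. Scott and G. B. Sorkin, Linear-programming design and analysis of fast algorithms for Max 2-CSP, *Discrete Optim.* 4 (2007), 260–287.
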